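\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}

\title{MSSM FROM CYCLIC SUSY TRINIFICATION\\ AND THE UNIQUENESS OF $Z_4^R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\vspace{.2in}

We present a supersymmetric $SU(3)^3$ model whose massless spectrum is exactly that of the MSSM and in which the cyclic permutation of the three factors, and with it the equality of the gauge couplings, is an exact symmetry of the Lagrangian. It contains six $27$'s, three $\overline{27}$'s and four singlets, and has one $Z_4^R$ symmetry. The vacuum is derived from the most general superpotential. It preserves a $Z_4^R$ which forbids the Higgs mass and proton decay operators of dimension four and five to all orders. The quark Yukawa matrices are arbitrary. We prove that no smaller number of $27$'s and $\overline{27}$'s gives the charged MSSM spectrum and a top Yukawa coupling at the renormalizable level. We also prove that, with realistic fermion masses, $Z_4^R$ is the only kind of unbroken symmetry compatible with the cyclic permutation that can forbid the Higgs mass, whatever representations are used. For models with $27$'s, $\overline{27}$'s and singlets and with Majorana neutrinos, the same holds without the cyclic symmetry.
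\newpage

The meeting of the gauge couplings of the Minimal Supersymmetric Standard Model (MSSM) near $M_X\sim10^{16}$ GeV$^{(1)}$ depends on one pair of Higgs doublets being light while all exotic states are heavy. The safest way to arrange this is an unbroken symmetry that forbids the term $\mu h_uh_d$. Within the MSSM, anomaly universality and $SU(5)$ relations among the charges leave the $R$ symmetries $Z_M^R$ with $M=4,6,8,12,24$, and $SO(10)$ relations select $M=4$.$^{(2)}$

None of these survives in a conventional four-dimensional unified theory. Spontaneous breaking of a simple group containing $SU(5)$ cannot leave both an $R$ symmetry and the exact MSSM spectrum,$^{(3)}$ a theorem recently completed and formally verified.$^{(4)}$ Models based on $SU(5)\times U(3)$ do keep an $R$ symmetry,$^{(5)}$ but they have several independent gauge couplings and unify only approximately, when the extra ones are strong.

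Trinification$^{(6)}$ is based on $G=SU(3)_c\times SU(3)_L\times SU(3)_R$, with a cyclic $Z_3$ enforcing a single coupling. Lazarides and Panagiotakopoulos$^{(7)}$ obtained the MSSM from $G$, with doublets massless to all orders, using eight $27$'s, five $\overline{27}$'s and three $Z_2$ symmetries. Those symmetries violate the cyclic $Z_3$, the expectation values are assumed, and one quark generation is massless at tree level. The last feature reflects an obstruction. Wang and Carlson$^{(8)}$ showed that, in models of this kind with realistic quark and lepton mass matrices, no unbroken ordinary discrete symmetry can protect exactly one Higgs pair. Dvali and Shafi$^{(9)}$ postponed the Higgs mass to high order with broken discrete symmetries, at the price of flat directions and additional light states. Maekawa and Shafi$^{(10)}$ used an anomalous $U(1)$ with charges that violate the cyclic symmetry. A $Z_4$ $R$ symmetry has been used in five-dimensional trinification.$^{(11)}$

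In this note we show that four-dimensional trinification, with its cyclic symmetry intact, escapes both obstructions, and that it does so in essentially one way. We prove three statements.

\begin{itemize}
\item[(A)] There is a $(G\rtimes Z_3)\times Z_4^R$ theory with six $27$'s, three $\overline{27}$'s and four singlets which, for generic couplings, has a supersymmetric vacuum whose massless spectrum is exactly the MSSM. A $Z_4^R$ remains unbroken and forbids $\mu$ to all orders. The two quark Yukawa matrices can be chosen arbitrarily among non-singular matrices.
\item[(B)] Any renormalizable $G$ theory built from components of $27$'s, $\overline{27}$'s and singlets, which gives the charged MSSM spectrum and a non-zero top Yukawa coupling, contains at least six lepton multiplets $(1,3,\bar3)$ and three mirrors.
\item[(C)] Under the hypotheses stated before eq.~(13), an unbroken symmetry that forbids $\mu$ must multiply the superspace coordinate $\theta$ by $\pm i$ and leave $h_uh_d$ invariant.
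\end{itemize}

\noindent Here ``to all orders'' means to all orders in perturbation theory and in the inverse of a cutoff $M_*\gg M_X$.

A $27$ consists of three $3\times3$ matrices, $\Phi=(\Phi^0,\Phi^1,\Phi^2)=(\lambda,Q^c,Q)$. They transform as $\lambda\to U_L\lambda U_R^\dagger$, $Q^c\to U_RQ^cU_c^\dagger$, $Q\to U_cQU_L^\dagger$, and $Z_3$ permutes them cyclically. Their components are
\begin{equation}
\lambda=\begin{pmatrix}H^u&H^d&L\\E^c&\nu^c&N\end{pmatrix},\qquad
Q=(q\;\;g),\qquad Q^c=(u^c\;\;d^c\;\;g^c)^T ,
\end{equation}
where the upper entries of $\lambda$ are $SU(2)_L$ doublets. Components of a $\overline{27}$ carry a bar. We take three matter $27$'s $\Psi_a$, three Higgs pairs $\Phi_i,\bar\Phi_i$, two $Z_3$-invariant singlets $S_k$, and two singlets $T_\pm$ of opposite non-zero $Z_3$ charge. The $Z_4^R$ charges are
\begin{equation}
\begin{array}{c|ccccccccccc}
&\theta&W&\Psi_a&\Phi_1&\Phi_2&\Phi_3&\bar\Phi_1&\bar\Phi_2&\bar\Phi_3&S_k&T_\pm\\ \hline
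r&1&2&3&0&2&0&0&2&2&2&0
\end{array}
\end{equation}
Each $27$ has a single charge, so $Z_4^R$ commutes with $Z_3$.

Three $27$'s have cubic invariants of two types,
\[
d(X,Y,Z)=\sum_A\epsilon^{ijk}\epsilon^{lmn}X^A_{il}Y^A_{jm}Z^A_{kn},\qquad
\tau(X,Y,Z)=\sum_A\tr(X^AY^{A+1}Z^{A+2}),
\]
with $A$ taken mod 3, and similarly for three $\overline{27}$'s. The most general renormalizable superpotential is $W_H+W_Y$, where
\begin{align}
W_H={}&\sum_{A}{\sum_{ij}}'M^A_{ij}(T)\,\tr(\Phi_i^A\bar\Phi_j^A)+\sum_kS_kB_k+(\hbox{terms }S^3)\nonumber\\
&+\tfrac12\sum_{i,j=1,3}c_{ij}\,d(\Phi_2,\Phi_i,\Phi_j)+\tfrac16c\,d(\Phi_2,\Phi_2,\Phi_2)\nonumber\\
&+\tfrac12\sum_{j=2,3}\bar c_j\,d(\bar\Phi_j,\bar\Phi_1,\bar\Phi_1)
+\tfrac16\sum_{j,k,l=2,3}\bar c_{jkl}\,d(\bar\Phi_j,\bar\Phi_k,\bar\Phi_l)\nonumber\\
&+(\hbox{$\tau$ terms with the same fields}),\\
W_Y={}&\sum_{i=1,3}\Big[Y^{(i)}_{ab}\,\tau(\Phi_i,\Psi_b,\Psi_a)+\tfrac12h^{(i)}_{ab}\,d(\Psi_a,\Psi_b,\Phi_i)\Big].
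\end{align}
The coefficients of the $d$ terms are symmetric, and with $\omega=e^{2\pi i/3}$,
\begin{align*}
M^A_{ij}(T)&=m_{ij}+\omega^At^+_{ij}T_++\omega^{-A}t^-_{ij}T_-,\\
B_k&={\sum_{ij}}''\kappa^k_{ij}\sum_A\tr(\Phi_i^A\bar\Phi_j^A)+\kappa^kT_+T_--\Lambda_k^2 .
\end{align*}
The primed sum runs over $ij=12,13,32,33,21$, and the doubly primed one over $ij=11,31,22,23$. The masses $m_{ij},\Lambda_k$ are of order $M_X$.

To break $G$, we choose $T_\pm$ so that $M^0_{21}=0$ and the $2\times2$ matrix $M^0_{ij}$ ($i=1,3$; $j=2,3$) has rank one. These are two equations for two unknowns. The adjustment of masses by singlets is in the spirit of refs.~(10,12). Unitary rotations of $(\Phi_1,\Phi_3)$ and $(\bar\Phi_2,\bar\Phi_3)$ then leave $M\equiv M^0_{33}$ as the only non-zero $M^0_{ij}$. The remaining expectation values have the usual orientation,$^{(8,9)}$
\begin{equation}
\langle N_1\rangle=v,\quad\langle\bar N_1\rangle=\bar v,\quad
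\langle\nu^c_2\rangle=u,\quad\langle\bar\nu^c_2\rangle=\bar u,\qquad |v|=|\bar v|,\quad|u|=|\bar u|,
\end{equation}
with $v\bar v$ and $u\bar u$ fixed by the two linear equations $B_k=0$. All other fields vanish.

This is a supersymmetric vacuum. The first derivatives of the $d$ terms vanish because only one row of the lepton matrices is occupied, and those of the $\tau$ terms because no coloured field has an expectation value. The mass terms do not contribute because $M^0_{ij}$ annihilates the expectation values. The $F$ terms of $T_\pm$ vanish because $S_k=0$ and $\tr(\lambda_1\bar\lambda_2)=\tr(\lambda_2\bar\lambda_1)=0$. The $D$ terms cancel by (5). The unbroken gauge group is the standard one, $G_{SM}$. The twelve broken generators form one pair of doublets, two pairs of charged singlets and four neutral singlets.

Now combine the generator of $Z_4^R$ with the gauge transformation $U_c=1$, $U_L=U_R={\rm diag}(-1,-1,1)$. The resulting charge is
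\begin{equation}
r'=r+2\ \ \hbox{for }q,u^c,d^c,L,E^c,\nu^c,\qquad r'=r\ \ \hbox{for }g,g^c,H^u,H^d,N,
\end{equation}
and likewise for mirrors, with $r'=r$ for gauge singlets. All expectation values have $r'=0$. This $Z_4^R$ is therefore unbroken, and $\langle W\rangle=0$.

It will suffice to evaluate the ranks of the mass matrices at one reference point,
\begin{equation}
\begin{gathered}
M^A_{12}=m+\omega^AT_+,\quad M^A_{21}=m+\omega^{-A}T_-,\quad M^A_{33}=\Lambda_1=\Lambda_2=m,\\
\kappa^1_{11}=\kappa^2_{22}=c_{11}=c=\bar c_2=\bar c_3=\bar c_{222}=1,
\end{gathered}
\end{equation}
with all other couplings in $W_H$ zero. There $T_\pm=-m$ and $v=\bar v=u=\bar u=M=m$. We shall show afterwards that nothing depends on this choice.

We begin the discussion of the spectrum with the doublets of the Higgs sector, which has even $r'$ and cannot mix with the $\Psi_a$. A mass term joins a field with $r'=0$ to one with $r'=2$, so there are two blocks:
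\[
\begin{array}{c|c|c}
&r'=0&r'=2\\ \hline
{\rm I}&H^u_1,\ H^u_3,\ \bar H^d_1,\ \bar L_2,\ \bar L_3&H^d_2,\ L_1,\ L_3,\ \bar H^u_2,\ \bar H^u_3\\
{\rm II}&H^d_1,\ H^d_3,\ L_2,\ \bar H^u_1&H^u_2,\ \bar H^d_2,\ \bar H^d_3,\ \bar L_1
\end{array}
\]
Both blocks are square. However, each contains a Goldstone doublet, and by (6) the Goldstone doublets have $r'=2$. Once they are absorbed, the blocks are $5\times4$ and $4\times3$. \emph{One pair of doublets with $r'=0$ is thus massless for any superpotential.} This is a missing-partner mechanism$^{(13)}$ in which the $SU(3)_L$ gauge multiplets take away the partners.

No other doublet need be light. With a suitable sign convention for the mirror doublets, (3) gives
\begin{align}
W_{\rm I}={}&(vH^d_2-uL_1)\,[c_{11}H^u_1+c_{13}H^u_3]+L_3\,[M\bar L_3-u(c_{13}H^u_1+c_{33}H^u_3)]\nonumber\\
&+\bar H^u_2\,[\bar v\bar c_2\bar H^d_1-\bar u(\bar c_{222}\bar L_2+\bar c_{223}\bar L_3)]\nonumber\\
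&+\bar H^u_3\,[MH^u_3+\bar v\bar c_3\bar H^d_1-\bar u(\bar c_{223}\bar L_2+\bar c_{233}\bar L_3)],\\
W_{\rm II}={}&H^u_2\,[v(c_{11}H^d_1+c_{13}H^d_3)-cuL_2]+(\bar v\bar H^d_2-\bar u\bar L_1)\,[\bar c_2\bar H^u_1]\nonumber\\
&+\bar H^d_3\,[MH^d_3+\bar v\bar c_3\bar H^u_1].
\end{align}
At the reference point the square brackets are linearly independent, so the ranks are 4 and 3. The massless doublets there are
\begin{equation}
h_u=(H^u_3-\bar H^d_1-\bar L_2)/\sqrt3,\qquad h_d=(H^d_1+L_2)/\sqrt2 .
\end{equation}
In general, let $\xi_1,\xi_3$ be the components of $h_u$ along $H^u_1,H^u_3$, and $\zeta$ that of $h_d$ along $H^d_1$. Eq.~(9) shows that $h_d$ has no $H^d_3$ component when $\bar c_2M\neq0$.

The rest of the Higgs sector is heavy. The pair $E^c_3,\bar E^c_3$ has mass $M$, and the other two charged pairs are Goldstone fields. At the reference point the coloured fields have the masses $m(1-\omega^{\pm1})$ and $m$. This is the purpose of the $Z_3$ charges of $T_\pm$: they make $M^0$ singular while $M^1$ and $M^2$ are not. Finally, there are sixteen neutral fields, eight with $r'=0$ and eight with $r'=2$. At the reference point their mass terms are $m$ times
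\begin{multline}
N_3\bar N_3+\nu^c_3\bar\nu^c_3+\delta T_+(\bar N_2+\nu^c_1)+\delta T_-(N_2+\bar\nu^c_1)\\
+S_1(\delta N_1+\delta\bar N_1)+S_2(\delta\nu^c_2+\delta\bar\nu^c_2).
\end{multline}
This $8\times8$ block has rank six, and its four zero modes are the four neutral Goldstone fields.

We now allow arbitrary couplings. Set to zero every field except the eight neutral fields with $r'=0$. By $G_{SM}\times Z_4^R$ invariance, only the $F$ terms of the eight neutral fields with $r'=2$ can be non-zero. Invariance under the two broken neutral generators with $r'=2$ gives two linear relations among them, which stay independent near the reference point. Six equations in eight unknowns remain, and by (11) their Jacobian has rank six. By the implicit function theorem they have a two-dimensional complex manifold of solutions for every nearby invariant superpotential. This manifold is locally an orbit of the two complexified broken $U(1)$'s. It contains a $D$-flat point, since each $U(1)$ acts on non-zero expectation values of both signs of charge. The ranks of the mass matrices cannot decrease under a small perturbation. They cannot increase either, since they already saturate the bounds set by $r'$ and by the Goldstone fields.

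The required properties are the vanishing of the $F$ terms and the non-vanishing of certain expectation values and minors, including $\xi_3\zeta\ne0$. They are algebraic conditions on the fields and the renormalizable couplings. By Chevalley's theorem (the projection of a constructible set is constructible), the couplings for which they can be met form a constructible set. That set contains an open ball, so it contains every point outside a proper algebraic subset. This is what we mean by generic. A term of degree $n>3$ is a perturbation of relative size $(M_X/M_*)^{n-3}$. For small enough $M_X/M_*$ the same argument therefore covers all non-renormalizable terms. Corrections to the K\"ahler potential only move the vacuum along its complexified gauge orbit and renormalize the fields, and $W$ is not renormalized in perturbation theory.

In the matter sector, $q_a,u^c_a,d^c_a,L_a,E^c_a$ have $r'=1$ and no conjugate partners of that charge. They are the three light families. The remaining charged fields have $r'=3$ and receive the masses $vY^{(1)}_{ab}g_ag^c_b+vh^{(1)}_{ab}H^u_aH^d_b$. Up to overall signs, the renormalizable Yukawa matrices of the light fields are
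\begin{equation}
Y_u=\xi_1Y^{(1)}+\xi_3Y^{(3)},\quad Y_d=\zeta Y^{(1)},\quad Y_e=\zeta h^{(1)},\quad Y_\nu=\xi_1h^{(1)}+\xi_3h^{(3)} .
\end{equation}
Since $\xi_3\zeta\neq0$, any $Y_u,Y_d$ and any symmetric $Y_e,Y_\nu$ can be obtained. The extra charged states are all massive when $Y_d$ and $Y_e$ are non-singular. The operators $\tr(\lambda_a\bar\lambda_j)\tr(\lambda_b\bar\lambda_j)/M_*$ with $j=1,2$, completed by their $Z_3$ images, have $r=2$. For generic coefficients they give Majorana masses of order $M_X^2/M_*$ to all $N_a$ and $\nu^c_a$, and the see-saw mechanism operates. No massless neutral singlet is left. This proves (A).

The cyclic symmetry gives $\sin^2\theta_w=3/8$ and a common coupling at $M_X$, up to threshold effects. As in minimal trinification,$^{(14)}$ the masses of the three extra $5+\bar5$ sets are proportional to $Y_d$ and $Y_e$, so they lie below $M_X$ if these are hierarchical. At leading logarithmic order they affect the differences of inverse gauge couplings only through $\ln|\det Y_d/\det Y_e|$. Above $M_X$ the one-loop coefficient is $3\cdot9-9=18$, against $30$ in the first model of ref.~(7). For $\alpha_G^{-1}(M_X)=25$ this moves the one-loop Landau pole from about $2\times10^2M_X$ to about $6\times10^3M_X$.

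The light fields carry the charges of the $Z_4^R$ of ref.~(2): one for matter and zero for $h_u,h_d$. The term $Lh_u$ and all superpotential terms with three or four matter fields are forbidden, and matter parity is exact. The anomaly coefficient is $3+3\sum(r-1)=21$ for each $SU(3)$, the sum running over the nine multiplets. It is odd and universal, as needed for the Green--Schwarz cancellation used in ref.~(2). Since $h_uh_d$ is neutral, supersymmetry breaking can generate $\mu$ of the order of the gravitino mass in the usual way.$^{(15)}$

Exchange of coloured Higgs fields still induces proton decay at dimension six, suppressed by two Yukawa couplings and by $M_X^{-2}$. If a stable proton is preferred to the cyclic symmetry, $Z_3$ can be replaced by the parity of ref.~(7) under which all coloured multiplets change sign. This removes the coloured parts of the $d$ terms, which never entered the mass matrices. The implicit function argument then gives the same spectrum on an open set of couplings.

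We turn to (B), where no global symmetry is assumed. Let there be $n$ fields $\lambda_i$ and $\bar n$ fields $\bar\lambda_j$. Counting charged singlet leptons gives $n=\bar n+3$. Collect the expectation values $(\nu^c_i,N_i)$ in an $n\times2$ matrix $X$, and those of the mirrors in an $\bar n\times2$ matrix $\bar X$. The $SU(3)_R$ $D$ terms require $\sum\lambda_i^\dagger\lambda_i-\sum\bar\lambda_j\bar\lambda_j^\dagger$ to be proportional to the identity. Its first diagonal entry vanishes, so $X^\dagger X=\bar X^T\bar X^*$. If this matrix had rank less than two, an $SU(2)$ subgroup of $SU(3)_R$ would be unbroken. Hence $\bar X$ has rank two and $\bar n\geq2$.

Suppose $\bar n=2$, and let $\mathcal M_{ij}$ be the coefficient of $\tr(\lambda_i\bar\lambda_j)$, including singlet expectation values. The terms cubic in $\lambda$ do not contribute to the $F$ terms, so the $F$ terms of the $\lambda_i$ require $\mathcal M\bar X=0$. Since $\bar X$ is invertible, $\mathcal M=0$. The four doublets $\bar H^d_j,\bar L_j$ can then pair only with the two $\bar H^u_j$, and at least two combinations are massless. The MSSM spectrum allows exactly two zero modes of hypercharge $+1/2$, the Goldstone doublet and $h_u$. So $h_u$ lies entirely in the $\bar\lambda_j$. There is no cubic invariant $Q\bar\lambda Q^c$, and therefore $Y_u=0$. This proves (B). With a spectrum symmetric among the three factors, the content of our model is the smallest possible apart from singlets.

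It remains to state and prove (C). Consider any weakly coupled $G$ theory with finitely many chiral fields. Suppose it has a supersymmetric vacuum with gauge group $G_{SM}$ whose massless fields are those of the MSSM and any number of neutral singlets. Let $s=s_0V$ leave the vacuum invariant, where $V\in G$ and $s_0$ is a linear unitary symmetry commuting with $G$. It may be discrete or continuous, and of $R$ type or not. Let $s$ multiply $W$, $h_u$ and $h_d$ by the phases $w$, $\eta_u$ and $\eta_d$, and map the three lepton doublets among themselves. We require the $s$-invariant Yukawa couplings to be realistic: the charged fermion masses are non-zero and distinct, and the quark mixing matrix has no zero entry. We assume in addition one of the following.
\begin{itemize}
\item[(a)] The theory has the cyclic symmetry, and $s_0$ commutes with it. The representations are arbitrary.
\item[(b)] The fields are components of $27$'s, $\overline{27}$'s and singlets. There is an $s$-invariant Majorana mass operator $(Lh_u)^2$, giving distinct neutrino masses and a lepton mixing matrix with no zero entry. No cyclic symmetry is needed.
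\end{itemize}
The claim is that
\begin{equation}
\hbox{either}\quad\eta_u\eta_d=w,\qquad\hbox{or}\quad w=-1\ \hbox{ and }\ \eta_u\eta_d=1 .
\end{equation}
In the first case $s$ allows $\mu$. In the second it acts on $\theta$ by $\pm i$.

Following ref.~(8), we first note that $s$ acts on the light quark doublets by a common phase. Indeed, it commutes with $Y_uY_u^\dagger$ and $Y_dY_d^\dagger$, so it is diagonal in both mass bases, and the mixing matrix has no zeros. The Yukawa couplings then give common phases for $u^c$ and for $d^c$. In case (b) the same reasoning applies to the leptons.

Next, $V$ normalizes $G_{SM}$. After multiplying $s$ by an element of $G_{SM}$, we may take $V_c=V_L=1$ and $V_R={\rm diag}(\alpha,V_2)$, where $V_2\in U(2)$ has eigenvalues $\beta,\gamma$ and $\alpha\beta\gamma=1$. A general element of $G_{SM}$ is
\[
t=\big(C,\ {\rm diag}(U,z),\ {\rm diag}(z^{-2},z,z)\big),\qquad C\in SU(3),\quad U\in U(2),\quad\det U=z^{-1}.
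\]
The $SU(3)_R$ part of $Vt$ is conjugate to $R(z)={\rm diag}(\alpha z^{-2},\beta z,\gamma z)$. We write
\[
k=\tr\,U,\qquad\sigma=\beta+\gamma,\qquad\rho(z)=\tr R(z)=\alpha z^{-2}+\sigma z,
\]
and note that $k^*=zk$ and $\sigma^*=\alpha\sigma$.

Our tool is a character form of the counting of massless states used in refs.~(3,4,8). Let $\chi$ be the trace over all chiral fields and $\chi_{\rm ad}$ the adjoint character of $G$. Define
\begin{equation}
I=\chi(st)-w\,\chi(st)^*+(w-1)\,\chi_{\rm ad}(Vt).
\end{equation}
The massive chiral fields carry a non-degenerate bilinear form that is multiplied by $w$. Their character thus obeys $\chi=w\chi^*$, and they drop out. The Goldstone fields have the same real character as the broken generators, and the two cancel. So $I$ can be computed from the massless fields alone. Let $A_q,A_u,A_d,A_l,A_e$ be the traces of $s$ over the three families of $q,u^c,d^c,L,E^c$, and put $D=A_l+\eta_d-w/\eta_u$. Then
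\begin{equation}
\begin{gathered}
I=(w-1)\big(|\tr\,C|^2+|k|^2\big)+J-wJ^*+{\rm const},\\
J=A_q\,k^*\,\tr\,C+(A_uz^{-2}+A_dz)(\tr\,C)^*+Dk/z+A_ez^3 .
\end{gathered}
\end{equation}
The constant contains the neutral singlets.

All relations derived below also hold for $s^n$, with every phase replaced by its $n$th power. The functions $n\mapsto x^n$ for distinct phases $x$ are linearly independent. An equality of two sums of phases for all $n$ therefore means that the two lists of phases agree, with multiplicities. We write such lists in braces.

In case (a), the definition (14) shows that $I$ is a class function on $G$ which is invariant under cyclic permutation of the three factors. Let $z'$ be any eigenvalue of $R(z)$. The two elements
\[
\big(R(z'),\ {\rm diag}(U,z),\ R(z)\big)\qquad\hbox{and}\qquad\big({\rm diag}(U,z),\ R(z),\ R(z')\big)
\]
are cyclic images of each other, and each is conjugate to an element of the form $Vt$. Hence (15) takes equal values at
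\[
(\tr\,C,\,k,\,z)=(\rho(z'),\,k,\,z)\qquad\hbox{and}\qquad(z+k,\,k',\,z'),\qquad k'=\rho(z)-z' .
\]
After substituting $k^*=zk$, this is a polynomial identity in $k$, because $k$ ranges over a segment at fixed $z$. Its linear term is
\begin{multline}
A_qz\rho(z')+D/z-w\big[A_q^*\rho(z')^*+D^*z^2\big]=(w-1)(z^{-1}+z^2)+A_qk'^*\\
+(A_uz'^{-2}+A_dz')z-w\big[A_q^*k'z+A_u^*z'^2+A_d^*/z'\big].
\end{multline}

First take $z'=\alpha z^{-2}$, so that $k'=\sigma z$ and $\rho(z')=\alpha^{-1}z^4+\alpha\sigma z^{-2}$. We compare the coefficients of $z^5$ and $z^{-1}$ in (16). We also compare those of $z^{-6}$ in the $k$-independent term, which gives $(w-1)\alpha^2\sigma+\alpha A_u=\alpha^3A_e$. The results are
\begin{equation}
A_u=\alpha A_q,\qquad D=\alpha A_d+w-1,\qquad\alpha A_e=A_q+(w-1)\sigma .
\end{equation}
Next take $z'=\beta z$, so that $k'=\alpha z^{-2}+\gamma z$ and $\rho(z')=\alpha\beta^{-2}z^{-2}+\sigma\beta z$. The coefficient of $z^{-1}$ in (16), simplified with (17), gives
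\begin{equation}
A_d+w\gamma A_d^*=\beta A_q+w\gamma\beta^{-1}A_q^* .
\end{equation}
The choice $z'=\gamma z$ gives the same equation with $\beta\leftrightarrow\gamma$.

Write $A_q=3a$ and $A_d=3a_d$. The quark Yukawa couplings require $\alpha a^2\eta_u=aa_d\eta_d=w$. In terms of $b_1=\beta\eta_d/\alpha$ and $b_2=\gamma\eta_d/\alpha$, eq.~(18) and its partner then factorize:
\begin{equation}
(\eta_u-b_1)(b_1-\eta_db_2)=0,\qquad(\eta_u-b_2)(b_2-\eta_db_1)=0 .
\end{equation}
Let $l_j$ be the eigenvalues of $s$ on the lepton doublets. Those on $E^c$ are then $w/(\eta_dl_j)$. With $x=\alpha a_d$, the last two relations in (17) become
\begin{align}
\{l_1,l_2,l_3,\eta_d,1\}&=\{x,x,x,w,w/\eta_u\},\\
\{w/l_1,w/l_2,w/l_3,b_1,b_2\}&=\{w/x,w/x,w/x,wb_1,wb_2\}.\nonumber
\end{align}
Applying $y\mapsto w/y$ to the first line and subtracting it from the second, we find
\begin{equation}
\{1,\eta_u,b_1,b_2\}=\{w,w/\eta_d,wb_1,wb_2\}.
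\end{equation}
The product of the entries gives $\eta_u\eta_d=w^4$.

Suppose $s$ forbids $\mu$, so that $\eta_u\eta_d\neq w$. Then $w\neq1$ and $w^4\neq w$, and it remains to show that $w^2=1$. By (19), either one of the $b_i$ equals $\eta_u$, or $\eta_d^2=1$ and $b_2=\eta_db_1$. This leaves three cases.
\begin{enumerate}
\item[(i)] Say $b_1=\eta_u$. Then $\eta_u$ occurs at least twice on the left of (21). It differs from $w/\eta_d$ and from $wb_1$, so $\eta_u=w=wb_2$. The left side is now $\{1,w,w,1\}$, while the right side contains $wb_1=w^2$. Hence $w^2=1$.
\item[(ii)] Let $\eta_d=1$ and $b_1=b_2$. Then $w$ occurs at least twice on the right of (21) and differs from $1$ and $\eta_u=w^4$. So $b_1=b_2=w$, and the remaining entries give $\{1,w^4\}=\{w^2,w^2\}$. Hence $w^2=1$.
\item[(iii)] Let $\eta_d=-1$ and $b_2=-b_1$. The right side of (21) is invariant under a change of sign, so $\eta_u=-1$ and $w^4=1$. If $w=\pm i$, eq.~(20) would require $x$ to equal both $1$ and $-1$. Hence $w^2=1$.
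\end{enumerate}
This proves (13) in case (a).

In case (b) we evaluate (14) directly. For each of $Q,Q^c,\lambda$, take the trace of $s_0$ over its copies and subtract $w$ times the conjugate trace over its mirrors. Call the results $K_Q,K_c,K_\lambda$. Then
\begin{gather*}
I=(w-1)\big(|\tr\,C|^2+|z+k|^2+|\rho|^2\big)+J_0-wJ_0^*+{\rm const},\\
J_0=K_Q(z+k)^*\,\tr\,C+K_c\,\rho\,(\tr\,C)^*+K_\lambda(z+k)\rho^* .
\end{gather*}
Comparison with (15) gives
\begin{equation}
\begin{gathered}
A_q=K_Q,\qquad A_u=\alpha K_c,\qquad A_d=\sigma K_c-wK_Q^*,\\
\alpha A_e=K_\lambda+(w-1)\sigma,\qquad D=\sigma^*K_\lambda-w\alpha K_\lambda^*+w-1 .
\end{gathered}
\end{equation}
With $K_Q=3a$, $K_c=3a'$ and $A_d=3a_d$, the first line says that $\{a_d,w/a\}=\{\beta a',\gamma a'\}$. We label $\beta,\gamma$ so that $w/a=\gamma a'$. The quark Yukawa couplings then give $\eta_u=\gamma/\alpha$ and $\eta_d=\gamma/\beta$. It follows that $\alpha\sigma^*=(1+\eta_d)/\eta_u$ and $|\sigma|^2=2+\eta_d+1/\eta_d$.

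For the leptons, $A_l=3l$ and $A_e=3w/(l\eta_d)$, and the Majorana operator requires $l^2\eta_u^2=w$. Eliminating $K_\lambda$ from the second line of (22), we obtain
\begin{multline}
3\times\{l,\,l\eta_d\}\ \cup\ \{w,\,w\eta_d,\,w/\eta_d,\,w\eta_d/\eta_u\}\\
=3\times\{l\eta_u,\,l\eta_u/\eta_d\}\ \cup\ \{1,\,1/\eta_d,\,1/\eta_u,\,\eta_d/\eta_u\},
\end{multline}
where $3\times$ means that each entry is repeated three times. The six repeated entries on the left cannot all be among the last four on the right. So the two repeated lists share an entry, and $\eta_u$ equals $\eta_d$, $1$ or $\eta_d^2$.

Suppose $\eta_u\neq\eta_d$. Then $\eta_d\neq1$ and $\eta_u$ is $1$ or $\eta_d^2$. If $\eta_d=-1$, the repeated lists cancel and leave $\{w,-w,-w,-w\}=\{1,1,-1,-1\}$, which is false. If $\eta_d^2\neq1$, one triple on the left is not cancelled. The last list is then $\{1,1,\eta_d,1/\eta_d\}$ or $\{1,1/\eta_d,1/\eta_d,1/\eta_d^2\}$, and neither contains a triple.

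Thus $\eta_u=\eta_d\equiv\eta$, and (23) reduces to $\{w,w,w\eta,w/\eta\}=\{1,1,1/\eta,1/\eta\}$. All multiplicities on the right are even, so $\eta=\pm1$, and then $w=\pm1$. This proves (13) in case (b).

The result extends from single elements to any group of such symmetries that forbids $\mu$. Some element must have $w=-1$. In case (a) every element has $\eta_u\eta_d=w^4$, so (13) gives $w^3=1$ or $w=-1$. An element with $w=\omega^{\pm1}$, multiplied by one with $w=-1$, would satisfy neither. In both cases, therefore, the whole group acts on $\theta$ through $Z_4$ and leaves $h_uh_d$ invariant. In particular, ordinary symmetries and continuous $R$ symmetries cannot protect the doublets, and neither can the $Z_6^R$, $Z_8^R$, $Z_{12}^R$ and $Z_{24}^R$ of ref.~(2). No condition on anomalies and no $SU(5)$ or $SO(10)$ relation was assumed.

To summarize, trinification with an exact cyclic symmetry yields precisely the MSSM, with Higgs doublets kept massless to all orders by an unbroken $Z_4^R$. Compared with the first model of ref.~(7), nine multiplets replace thirteen and one symmetry replaces three. The common gauge coupling follows from a symmetry, the vacuum is derived, and all three generations get masses at tree level. The number of multiplets is minimal in the sense of (B), and the symmetry is unique in the sense of (C). The latter concerns unbroken symmetries only, and does not restrict mechanisms such as those of refs.~(9,10). We have not explained the scale $M_X$ or the hierarchy of the Yukawa couplings, nor excluded other degenerate supersymmetric vacua. Precise values of the threshold corrections and of the proton lifetime depend on the heavy spectrum and have not been computed here.

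\newpage
\section*{References}
\begin{enumerate}
\item J. Ellis, S. Kelley and D.V. Nanopoulos, Phys. Lett. B249 (1990) 441; U. Amaldi, W. de Boer and H. F\"urstenau, Phys. Lett. B260 (1991) 447; P. Langacker and M. Luo, Phys. Rev. D44 (1991) 817.

\item H.M. Lee, S. Raby, M. Ratz, G.G. Ross, R. Schieren, K. Schmidt-Hoberg and P.K.S. Vaudrevange, Phys. Lett. B694 (2011) 491, arXiv:1009.0905; Nucl. Phys. B850 (2011) 1, arXiv:1102.3595. See also K.S. Babu, I. Gogoladze and K. Wang, Nucl. Phys. B660 (2003) 322.

\item M. Fallbacher, M. Ratz and P.K.S. Vaudrevange, arXiv:1109.4797. See also M.W. Goodman and E. Witten, Nucl. Phys. B271 (1986) 21.

\item M.-C. Chen, X.-G. Liu, M. Ratz and A. Stewart, arXiv:2611.20386.

\item K.-I. Izawa and T. Yanagida, hep-ph/9703350; K. Kurosawa, N. Maru and T. Yanagida, hep-ph/0105136.

\item A. De R\'ujula, H. Georgi and S.L. Glashow, in {\it Fifth Workshop on Grand Unification} (World Scientific, Singapore, 1984) 88.

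\item G. Lazarides and C. Panagiotakopoulos, {\it MSSM from SUSY Trinification}, hep-ph/9403317. A variant with a further discrete symmetry is given by the same authors in hep-ph/9407286.

\item M.Y. Wang and E.D. Carlson, hep-ph/9211277.

\item G. Dvali and Q. Shafi, hep-ph/9401337; hep-ph/9404334.

\item N. Maekawa and Q. Shafi, hep-ph/0204030.

\item C.D. Carone and J.M. Conroy, hep-ph/0507292.

\item S.M. Barr and S. Raby, Phys. Rev. Lett. 79 (1997) 4748.

\item A. Masiero, D.V. Nanopoulos, K. Tamvakis and T. Yanagida, Phys. Lett. B115 (1982) 380; B. Grinstein, Nucl. Phys. B206 (1982) 387.

\item J. Sayre, S. Wiesenfeldt and S. Willenbrock, hep-ph/0601040.

\item G.F. Giudice and A. Masiero, Phys. Lett. B206 (1988) 480.
\end{enumerate}
\end{document}
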